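\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QED}{\ {\bf Q.E.D.}\par\medskip}

\begin{document}
\title{{\bf PSEUDOEFFECTIVE LINE BUNDLES WITH ZARISKI DENSE NEGATIVE CURVES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a pseudoeffective line bundle on a smooth complex projective variety which has negative degree on a Zariski dense set of curves. The known examples of this kind are irrational $\R$-divisors. The construction rests on a general theorem, which realizes the degrees of any $\R$-divisor with algebraic coefficients by a line bundle on a fiber bundle.

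We also show that, for line bundles in characteristic $0$, nefness outside a fixed divisor is not a Zariski open condition. MSC14C20
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a line bundle, or an $\R$-divisor, on a smooth complex projective variety $X$. We call an irreducible curve $C\subset X$ {\bf $L$-negative} if $L\cdot C<0$, and we set
\[
\Neg(L):=\bigcup_{L\cdot C<0}C .
\]
The size of this set reflects the positivity of $L$. It is empty exactly when $L$ is nef. By the theorem of Boucksom, Demailly, P\u{a}un and Peternell \cite{bdpp}, it lies in a countable union of proper subvarieties exactly when $L$ is pseudoeffective.

The Zariski closure of $\Neg(L)$ was introduced by Demailly, Peternell and Schneider \cite[Section 6]{dps}, who called it the non-nef locus of $L$. It is natural to ask whether the countable union above is really needed.

\begin{problem}
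Let $L$ be a pseudoeffective line bundle on $X$. Is $\Neg(L)$ contained in a proper Zariski closed subset of $X$?
\end{problem}

The answer is yes if a multiple of $L$ has a nonzero section. More generally it is yes if the pull-back of $L$ to some birational model is numerically the sum of a nef and an effective $\R$-divisor. In particular it is yes on surfaces.

For $\R$-divisors the answer is no. Lesieutre \cite{les} found a pseudoeffective $\R$-divisor $D$ on a rational threefold such that $\Neg(D)$ is Zariski dense. His $D$ is an eigenvector of an integral matrix for an irrational eigenvalue, so that no nonzero multiple of $D$ is rational. It does not help to make $D$ rational by adding a small ample class, because the negative curves of a big divisor are never dense. To our knowledge Problem 1 has remained open for line bundles.

In this paper we answer it in the negative.

\begin{theorem}\label{main}
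There exist a smooth complex projective variety $Y$, a pseudoeffective line bundle $L$ on $Y$ and countably many subvarieties $W_{n}\subset Y$ of codimension $2$ such that
\begin{enumerate}
\item $\bigcup_{n}W_{n}$ is Zariski dense in $Y$,
\item every point of $W_{n}$ lies on an $L$-negative curve contained in $W_{n}$.
\end{enumerate}
In particular $\Neg(L)$ is Zariski dense in $Y$.
\end{theorem}

\begin{remark}
The codimension cannot be lowered. A prime divisor contained in $\Neg(L)$ is a component of the negative part of the divisorial Zariski decomposition of $L$, and this part has only finitely many components (\cite{bou,nak}).
\end{remark}

Theorem \ref{main} comes from a general method of replacing an $\R$-divisor by a line bundle. For a finite surjective morphism of irreducible curves $\Gamma\rightarrow C$ we denote its degree by $[\Gamma:C]$.

\begin{theorem}\label{real}(Realization theorem)
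Let $H_{1},\ldots ,H_{k}$ be line bundles on a smooth quasiprojective variety $X$, let $\alpha_{1},\ldots ,\alpha_{k}$ be real algebraic numbers, and set
\[
D:=\sum_{i=1}^{k}\alpha_{i}H_{i}.
\]
Then there exist an abelian variety $A$, a projective space bundle $Y\rightarrow X\times A$, a union $\Delta\subset Y$ of finitely many hyperplane subbundles, a line bundle $L$ on $Y$ and a positive integer $N$ with the following properties. Here $\pi:Y\rightarrow X$ is the projection.
\begin{enumerate}
\item In $\Pic(Y)\otimes\R$ we have
\[
L=N\pi^{*}D+\Theta+\Delta^{\prime},
\]
where $\Theta$ is the pull-back of a nef $\R$-divisor on $A$ and $\Delta^{\prime}$ is an effective $\R$-divisor supported in $\Delta$.
\item Let $C\subset X$ be a curve with $H_{i}\cdot C>0$ for all $i$. For every $y\in\pi^{-1}(C)$ and every $\varepsilon>0$ there is a curve $\Gamma\subset Y$ through $y$ such that $\pi(\Gamma)=C$ and
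\[
\frac{L\cdot\Gamma}{[\Gamma:C]}<N\,(D\cdot C)+\varepsilon .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $y\in\pi^{-1}(C)\setminus\Delta$ the two assertions together give
\[
\inf_{y\in\Gamma,\ \pi(\Gamma)=C}\ \frac{L\cdot\Gamma}{[\Gamma:C]}=N\,(D\cdot C).
\]
The point is that one line bundle gives this equality for all $C$ at once. Thus $L$ detects the sign of $D\cdot C$, however small this number may be compared with the degree of $C$.
\end{remark}

The second application concerns families. A line bundle which is nef on one fiber of a projective family is nef on every very general fiber. In positive characteristic it need not be nef on the general fiber, by an example coming from the work of Monsky, Brenner and Trivedi (see \cite[Section 5]{lan}). In characteristic $0$ such a failure is known only for $\R$-divisors \cite{les}. We obtain it for line bundles, provided that the curves inside a fixed divisor are disregarded.

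\begin{theorem}\label{family}
There exist a smooth projective morphism $g:Y\rightarrow T$ of smooth complex quasiprojective varieties, a line bundle $L$ on $Y$ and a divisor $\Delta\subset Y$ containing no fiber of $g$, such that
\begin{enumerate}
\item for very general $t\in T$, every curve $\Gamma\subset Y_{t}$ not contained in $\Delta$ satisfies $L\cdot\Gamma\geq 0$,
\item the union of the $L$-negative curves contained in fibers of $g$ is Zariski dense in $Y$.
\end{enumerate}
In particular the property in 1 fails for a Zariski dense set of $t$, and it still does if $\Delta$ is replaced by any larger proper Zariski closed subset of $Y$.
\end{theorem}

Theorem \ref{family} does not decide whether nefness itself is Zariski open for line bundles in characteristic $0$ (cf. Remark \ref{notnef}).

The proof of Theorem \ref{real} has two steps. First we write each $\alpha_{i}$ as the infimum of a ratio of two integral degrees, taken over those curves on an abelian variety on which certain other line bundles have degree $0$. Then we use a split projective bundle to impose these linear conditions on curves.

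Both tools have a history. Split projective bundles over abelian varieties have been a source of irrational invariants of line bundles since Cutkosky's example \cite{cut}; see also \cite[Chapter IV]{nak}. The first step is a geometric form of the Gram matrix method for sums of squares \cite{clr}, as used in polynomial optimization \cite{las}. The $\R$-divisors to which we apply Theorem \ref{real} are those of Lesieutre.

We work over the complex numbers. A {\em curve} is always complete, reduced and irreducible. A property holds at a {\em very general} point if it holds away from countably many proper Zariski closed subsets.

\section{Preliminaries}

In this section we state the results of Lesieutre which we use, and we prove a lemma on projective bundles.

\subsection{Lesieutre's divisors}

\begin{theorem}\label{les1}(\cite[Theorem 1.1, Lemma 4.4]{les})
Let $X$ be the blow-up of $\PP^{3}$ at nine very general points. Let $h$ be the pull-back of a plane and let $e_{1},\ldots ,e_{9}$ be the exceptional divisors. There are real algebraic numbers $r_{1},\ldots ,r_{9}$ and curves $C_{n}\subset X$ $(n\geq 0)$ such that
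\begin{enumerate}
\item $D:=h-\sum r_{i}e_{i}$ is pseudoeffective,
\item $D\cdot C_{n}<0$ for every $n$,
\item $\bigcup_{n}C_{n}$ is Zariski dense in $X$.
\end{enumerate}
\end{theorem}

Let $T\subset(\PP^{2})^{10}$ be the space of $10$-tuples of distinct points. Let $f:\mathcal{X}\rightarrow T$ be the family of blow-ups of $\PP^{2}$ at these points. We again write $h$ for the pull-back of the hyperplane class and $e_{1},\ldots ,e_{10}$ for the exceptional divisors on $\mathcal{X}$.

\begin{theorem}\label{les2}(\cite[Theorem 1.2, Lemmas 3.1 and 3.3]{les})
There are real algebraic numbers $r_{1},\ldots ,r_{10}$ such that $D:=h-\sum r_{i}e_{i}$ is nef on the very general fiber of $f$, while the set of $t\in T$ for which $D$ is not nef on $\mathcal{X}_{t}$ is Zariski dense.
\end{theorem}

\begin{remark}
In both theorems $D$ is an eigenvector of an integral matrix for a simple eigenvalue, normalized so that the coefficient of $h$ is $1$. This is why the $r_{i}$ are algebraic. Theorem \ref{les2} is stated in \cite{les} over the quotient of $T$ by $\mathrm{PGL}(3)$, where nefness fails over infinitely many distinct prime divisors. We have pulled it back to $T$.
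\end{remark}

\subsection{Split projective bundles}\label{split}

Let $M_{0},\ldots ,M_{m}$ $(m\geq 1)$ be line bundles on a smooth variety $Z$. Let
\[
\rho:\PP(M_{0}\oplus\cdots\oplus M_{m})\longrightarrow Z
\]
be the bundle of one dimensional quotients, and let $\xi$ be the tautological line bundle. The natural map $\rho^{*}M_{l}\rightarrow\xi$ vanishes along a hyperplane subbundle $\Delta_{l}$. Writing Picard groups additively, we have
\begin{equation}\label{delta}
\xi=\rho^{*}M_{l}+\Delta_{l}\quad(0\leq l\leq m),\qquad \Delta_{0}\cap\cdots\cap\Delta_{m}=\emptyset .
\end{equation}

\begin{lemma}\label{lift}
Suppose that $Z$ is a smooth curve and that all the $M_{l}$ have the same degree $e$. Let $w$ be a point of $W:=\PP(M_{0}\oplus\cdots\oplus M_{m})$ and let $\varepsilon>0$. Then there is a curve $\Gamma\subset W$ through $w$ which dominates $Z$ and satisfies
\[
\xi\cdot\Gamma<(e+\varepsilon)\,[\Gamma:Z].
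\]
\end{lemma}
{\bf Proof of Lemma \ref{lift}.}
Let $F$ be a fiber of $\rho$ and set $\xi_{0}:=\xi-eF$. By (\ref{delta}) every $\Delta_{l}$ is numerically equivalent to $\xi_{0}$, and no curve lies in all of them. Hence $\xi_{0}$ is nef, and
\[
\xi_{0}^{m+1}=0,\qquad \xi_{0}^{m}\cdot F=1 .
\]
Since $\xi_{0}$ is $\rho$-ample, $\xi_{0}+cF$ is ample for large $c$. Taking convex combinations with $\xi_{0}$, we find that
\[
H:=\xi_{0}+\eta F
\]
is ample for every $\eta>0$. We fix a rational $\eta$ with $0<m\eta<\varepsilon$. Then
\[
F\cdot H^{m}=1,\qquad \xi\cdot H^{m}=e+m\eta .
\]

Let $\sigma:\widetilde{W}\rightarrow W$ be the blow-up at $w$, with exceptional divisor $\mathcal{E}$. For large and divisible $\kappa$ the divisor $\kappa\sigma^{*}H-\mathcal{E}$ is very ample. By Bertini's theorem, $m$ general members of its linear system cut out a smooth irreducible curve. This curve is not contained in $\mathcal{E}$, and it meets $\mathcal{E}$ because $\dim\mathcal{E}=m$. Its image $\Gamma\subset W$ passes through $w$ and has numerical class $\kappa^{m}H^{m}$. Therefore $[\Gamma:Z]=\kappa^{m}$ and $\xi\cdot\Gamma=\kappa^{m}(e+m\eta)$.
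\QED

\section{Algebraic numbers and abelian varieties}

In this section we express a real algebraic number in terms of degrees of curves on a power of an elliptic curve.

\subsection{Line bundles attached to quadratic forms}

We fix an elliptic curve $E$ with origin $o$. Let $\mathcal{Q}_{n}$ be the $\Q$-vector space of rational quadratic forms on $\Q^{n+1}$.

An integral linear form $u$ on $\Z^{n+1}$ defines a homomorphism $E^{n+1}\rightarrow E$, which we also denote by $u$. A vector $v=(v_{0},\ldots ,v_{n})\in\Z^{n+1}$ and a point $a\in E^{n+1}$ define a morphism
\[
\iota_{v,a}:E\longrightarrow E^{n+1},\qquad z\longmapsto a+(v_{0}z,\ldots ,v_{n}z).
\]

\begin{lemma}\label{phi}
There is a linear map $\Phi:\mathcal{Q}_{n}\rightarrow\Pic(E^{n+1})\otimes\Q$ whose $\R$-linear extension has the following properties.
\begin{enumerate}
\item If $S\in\mathcal{Q}_{n}\otimes\R$ is positive semidefinite, then $\Phi(S)$ is nef.
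\item $\deg\iota_{v,a}^{*}\Phi(R)=R(v)$ for all $R\in\mathcal{Q}_{n}\otimes\R$, $v\in\Z^{n+1}$ and $a\in E^{n+1}$.
\end{enumerate}
\end{lemma}
{\bf Proof of Lemma \ref{phi}.}
For an integral linear form $u$ we set $M_{u}:=u^{*}\OO_{E}(o)$. By the theorem of the cube \cite[Section 6]{mum},
\[
B(u,u^{\prime}):=M_{u+u^{\prime}}-M_{u}-M_{u^{\prime}}
\]
is symmetric and bilinear. Since $\OO_{E}(o)$ is symmetric, $B(u,u)=2M_{u}$. Hence $\Phi(uu^{\prime}):=\frac{1}{2}B(u,u^{\prime})$ defines a linear map on $\mathcal{Q}_{n}$, and $\Phi(u^{2})=M_{u}$.

Every $M_{u}$ is nef. By homogeneity and continuity, $\Phi(u^{2})$ is nef for every real linear form $u$. A positive semidefinite form is a sum of squares of real linear forms, and the first assertion follows.

The morphism $u\circ\iota_{v,a}:E\rightarrow E$ is multiplication by $u(v)$ followed by a translation. So it has degree $u(v)^{2}$. This proves the second assertion for $R=u^{2}$, and such squares span $\mathcal{Q}_{n}$.
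\QED

\subsection{Algebraic numbers as minima}

\begin{lemma}\label{min}
Let $\alpha$ be a real algebraic number. Then there are a positive integer $n$ and polynomials $p,q\in\Q[s]$ of degree at most $2n$ such that $q>0$ on $\R$ and
\[
\alpha=\min_{s\in\R}\frac{p(s)}{q(s)} .
\]
\end{lemma}
{\bf Proof of Lemma \ref{min}.}
Let $\mu\in\Q[t]$ be the minimal polynomial of $\alpha$. Since $\mu^{\prime}(\alpha)\neq 0$ and $\Q[\alpha]$ is a field, there is $\nu\in\Q[t]$ with $\nu(\alpha)\mu^{\prime}(\alpha)=1$. For a positive integer $c$ we set
\[
\psi(t):=t-\nu(t)\mu(t)+c\,\mu(t)^{2}.
\]
Then $\psi(\alpha)=\alpha$ and $\psi^{\prime}(\alpha)=0$, while
\[
\psi^{\prime\prime}(\alpha)=-(\nu\mu)^{\prime\prime}(\alpha)+2c\,\mu^{\prime}(\alpha)^{2}.
\]
We take $c$ so large that this is positive. Then $\psi$ has a strict local minimum at $\alpha$. Hence there are rational numbers $a<\alpha<b$ such that $\psi\geq\alpha$ on $[a,b]$.

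The function
\[
\varphi(s):=\frac{b+as^{2}}{1+s^{2}}
\]
maps $\R$ onto $(a,b]$. So $\psi\circ\varphi$ has minimum $\alpha$ on $\R$. It suffices to take
\[
n:=\deg\psi,\qquad q:=(1+s^{2})^{n},\qquad p:=q\cdot(\psi\circ\varphi).
\]
\QED

\begin{proposition}\label{forms}
Let $\alpha$ be a real algebraic number. Then there are a positive integer $n$, forms $P,Q\in\mathcal{Q}_{n}$, a linear subspace $I\subset\mathcal{Q}_{n}$ and a positive semidefinite form $S\in\mathcal{Q}_{n}\otimes\R$ such that
\begin{enumerate}
\item $S-(P-\alpha Q)\in I\otimes\R$,
\item for every $\eta>0$ there is $v\in\Z^{n+1}$ with
\[
R(v)=0\ \ (R\in I),\qquad Q(v)>0,\qquad P(v)<(\alpha+\eta)\,Q(v).
\]
\end{enumerate}
\end{proposition}
{\bf Proof of Proposition \ref{forms}.}
Let $n,p,q$ be as in Lemma \ref{min}. Consider the restriction of quadratic forms to the rational normal curve,
\[
r:\mathcal{Q}_{n}\longrightarrow\Q[s]_{\leq 2n},\qquad r(R):=R(1,s,\ldots ,s^{n}).
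\]
This map is surjective. We set $I:=\ker r$ and choose $P,Q$ with $r(P)=p$ and $r(Q)=q$.

The real polynomial $p-\alpha q$ is nonnegative on $\R$ and has degree at most $2n$. Hence it equals $u_{1}^{2}+u_{2}^{2}$ for real polynomials $u_{1},u_{2}$ of degree at most $n$. We regard $u_{1},u_{2}$ as linear forms in $1,s,\ldots ,s^{n}$ and let $S$ be the sum of their squares. Then $S$ is positive semidefinite and $r(S)=r(P-\alpha Q)$. This gives the first assertion.

By continuity there is a rational number $s$ with $p(s)/q(s)<\alpha+\eta$. Any nonzero integral multiple $v\in\Z^{n+1}$ of $(1,s,\ldots ,s^{n})$ satisfies the second assertion.
\QED

\section{The realization theorem}

In this section we prove Theorem \ref{real}. Let $X$, $H_{i}$, $\alpha_{i}$ and $D$ be as in its statement, with $k\geq 1$.

\subsection{Key lemma}

For each $i$ we apply Proposition \ref{forms} to $\alpha_{i}$ and obtain $n_{i},P_{i},Q_{i},I_{i},S_{i}$. We set
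\[
A_{i}:=E^{n_{i}+1},\qquad A:=A_{1}\times\cdots\times A_{k},\qquad Z:=X\times A .
\]
Let $\Phi_{i}$ be the map of Lemma \ref{phi} for $A_{i}$. Classes on the factors of $Z$ are identified with their pull-backs to $Z$.

We define rational classes on $Z$ by
\[
P:=\sum_{i=1}^{k}\Phi_{i}(P_{i}),\qquad G_{i}:=H_{i}-\Phi_{i}(Q_{i})\quad(1\leq i\leq k).
\]
We let $G_{k+1},\ldots ,G_{m}$ be the classes $\Phi_{i}(R)$, where $1\leq i\leq k$ and $R$ runs through a basis of $I_{i}$. Finally we set
\[
\Theta_{0}:=\sum_{i=1}^{k}\Phi_{i}(S_{i}).
\]
This is a nef class on $A$ by Lemma \ref{phi}. We have
\[
D+\Theta_{0}=P+\sum_{i=1}^{k}\alpha_{i}G_{i}+\sum_{i=1}^{k}\Phi_{i}(S_{i}-P_{i}+\alpha_{i}Q_{i}).
\]
By Proposition \ref{forms} the last sum is a real linear combination of $G_{k+1},\ldots ,G_{m}$. Hence there is $x=(x_{1},\ldots ,x_{m})\in\R^{m}$, with $x_{i}=\alpha_{i}$ for $i\leq k$, such that
\begin{equation}\label{identity}
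D+\Theta_{0}=P+\sum_{j=1}^{m}x_{j}G_{j}\qquad\mbox{in }\Pic(Z)\otimes\R .
\end{equation}

On the right of (\ref{identity}), irrational numbers occur only as coefficients of the $G_{j}$. The following lemma supplies curves which do not see these coefficients, and on which $\Theta_{0}$ is as small as we like.

\begin{lemma}\label{key}
Let $C\subset X$ be a curve with $H_{i}\cdot C>0$ for all $i$. Let $z\in C\times A$ and $\varepsilon>0$. Then there are a smooth curve $\Gamma_{0}$ and a morphism $\gamma:\Gamma_{0}\rightarrow C\times A$ such that
\begin{enumerate}
\item $\Gamma_{0}$ dominates $C$ and $z\in\gamma(\Gamma_{0})$,
\item $\deg\gamma^{*}G_{j}=0$ for $1\leq j\leq m$,
\item $\deg\gamma^{*}P<(D\cdot C+\varepsilon)\,[\Gamma_{0}:C]$.
\end{enumerate}
\end{lemma}
{\bf Proof of Lemma \ref{key}.}
We set $b_{i}:=H_{i}\cdot C>0$ and fix $\eta>0$ with $\eta\sum b_{i}<\varepsilon$. For each $i$ let $v^{i}\in\Z^{n_{i}+1}$ be a vector given by Proposition \ref{forms} for $\alpha_{i}$ and $\eta$.

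Let $\widetilde{C}$ be the normalization of $C$ and set
\[
B:=\widetilde{C}\times E^{k}.
\]
Let $F_{0}$ be a fiber of $B\rightarrow\widetilde{C}$, and let $F_{i}$ $(1\leq i\leq k)$ be a fiber of the projection to the $i$-th copy of $E$. The numbers $Q_{i}(v^{i})/b_{i}$ are positive and rational. So we can choose positive integers $c_{0},\ldots ,c_{k}$ with
\[
\frac{c_{i}}{c_{0}}=\frac{Q_{i}(v^{i})}{b_{i}}\qquad(1\leq i\leq k).
\]
After multiplying them by a common factor, we may assume that $M:=\sum_{i=0}^{k}c_{i}F_{i}$ is very ample.

Let $\Gamma_{0}\subset B$ be the intersection of $k$ general members of $|M|$. It is a smooth irreducible curve. Its degree over the $i$-th factor of $B$ is
\[
d_{i}:=F_{i}\cdot M^{k}=\frac{k!\,c_{0}c_{1}\cdots c_{k}}{c_{i}}>0\qquad(0\leq i\leq k).
\]
In particular $d_{0}=[\Gamma_{0}:C]$, and
\begin{equation}\label{balance}
d_{i}\,Q_{i}(v^{i})=d_{0}\,b_{i}\qquad(1\leq i\leq k).
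\end{equation}

For $a=(a_{1},\ldots ,a_{k})\in A$, the product of $\widetilde{C}\rightarrow C$ and the maps $\iota_{v^{i},a_{i}}:E\rightarrow A_{i}$ is a morphism $B\rightarrow C\times A$. Let $\gamma$ be its restriction to $\Gamma_{0}$. Since $\Gamma_{0}\rightarrow C$ is surjective, we can choose $a$ so that $z\in\gamma(\Gamma_{0})$. This gives the first assertion.

By Lemma \ref{phi},
\[
\deg\gamma^{*}\Phi_{i}(R)=d_{i}\,R(v^{i})\qquad(R\in\mathcal{Q}_{n_{i}}).
\]
This vanishes for $R\in I_{i}$, so $\deg\gamma^{*}G_{j}=0$ for $j>k$. For $i\leq k$, (\ref{balance}) gives
\[
\deg\gamma^{*}G_{i}=d_{0}b_{i}-d_{i}Q_{i}(v^{i})=0 .
\]
This proves the second assertion. Using (\ref{balance}) once more, we obtain
\[
\deg\gamma^{*}P=\sum_{i=1}^{k}d_{i}P_{i}(v^{i})
<\sum_{i=1}^{k}(\alpha_{i}+\eta)\,d_{i}Q_{i}(v^{i})
=d_{0}\sum_{i=1}^{k}(\alpha_{i}+\eta)\,b_{i}.
\]
The last term is less than $d_{0}(D\cdot C+\varepsilon)$ by the choice of $\eta$.
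\QED

\subsection{Proof of Theorem \ref{real}}\label{proofreal}

We choose points $w_{0},\ldots ,w_{m}\in\Q^{m}$ which span a simplex containing $x$ in its interior. Thus
\[
x=\sum_{l=0}^{m}t_{l}w_{l},\qquad t_{l}>0,\qquad\sum_{l=0}^{m}t_{l}=1 .
\]
Write $w_{l}=(w_{l1},\ldots ,w_{lm})$. For a suitable positive integer $N$ there are line bundles $L_{0},\ldots ,L_{m}$ on $Z$ such that
\[
L_{l}=N\Bigl(P+\sum_{j=1}^{m}w_{lj}G_{j}\Bigr)\qquad\mbox{in }\Pic(Z)\otimes\Q .
\]
We define
\[
\rho:Y:=\PP(L_{0}\oplus\cdots\oplus L_{m})\longrightarrow Z .
\]
Let $L$ be the tautological line bundle. Let $\Delta_{0},\ldots ,\Delta_{m}$ be the hyperplane subbundles of Section \ref{split}, and let $\Delta$ be their union. None of these choices depends on a curve in $X$.

By (\ref{identity}) we have $\sum t_{l}L_{l}=N(D+\Theta_{0})$. Hence (\ref{delta}) gives
\[
L=\sum_{l=0}^{m}t_{l}(\rho^{*}L_{l}+\Delta_{l})=N\pi^{*}D+N\rho^{*}\Theta_{0}+\sum_{l=0}^{m}t_{l}\Delta_{l}.
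\]
This is the first assertion, with $\Theta:=N\rho^{*}\Theta_{0}$ and $\Delta^{\prime}:=\sum t_{l}\Delta_{l}$.

Now let $C$, $y$ and $\varepsilon$ be as in the second assertion. We apply Lemma \ref{key} to the point $z:=\rho(y)$ and the number $\varepsilon/(2N)$. We obtain a morphism $\gamma:\Gamma_{0}\rightarrow C\times A$, and we set $d:=[\Gamma_{0}:C]$. Since every $\gamma^{*}G_{j}$ has degree $0$, the line bundles $\gamma^{*}L_{0},\ldots ,\gamma^{*}L_{m}$ all have the same degree
\[
e:=N\deg\gamma^{*}P<d\,\Bigl(N(D\cdot C)+\frac{\varepsilon}{2}\Bigr).
\]
Consider
\[
W:=Y\times_{Z}\Gamma_{0}=\PP(\gamma^{*}L_{0}\oplus\cdots\oplus\gamma^{*}L_{m}).
\]
Its tautological line bundle $\xi$ is the pull-back of $L$. Since $\rho(y)\in\gamma(\Gamma_{0})$, there is a point $w\in W$ which maps to $y$. By Lemma \ref{lift} there is a curve $\Gamma_{1}\subset W$ through $w$, dominating $\Gamma_{0}$, with
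\[
\xi\cdot\Gamma_{1}<\Bigl(e+\frac{\varepsilon}{2}\Bigr)[\Gamma_{1}:\Gamma_{0}].
\]
Let $\Gamma$ be the image of $\Gamma_{1}$ in $Y$. Then $y\in\Gamma$ and $\pi(\Gamma)=C$. By the projection formula,
\[
\frac{L\cdot\Gamma}{[\Gamma:C]}=\frac{\xi\cdot\Gamma_{1}}{d\,[\Gamma_{1}:\Gamma_{0}]}
<\frac{e}{d}+\frac{\varepsilon}{2d}<N(D\cdot C)+\varepsilon .
\]
Theorem \ref{real} is proved.
\QED

\begin{example}
In simple cases the construction can be made much smaller. Let $D=H_{0}-\sqrt{2}\,H$, where $H_{0}$ and $H$ are line bundles and $H$ is ample. On $\Q^{2}$ consider
\[
P=v_{0}^{2}+2v_{0}v_{1}-v_{1}^{2},\qquad Q=v_{0}^{2}+v_{1}^{2}.
\]
The form $S=P+\sqrt{2}\,Q$ is positive semidefinite of rank one. Hence Proposition \ref{forms} holds for $\alpha=-\sqrt{2}$ with $n=1$ and $I=0$. The rational part $H_{0}$ needs no auxiliary factor. With $G:=H-\Phi(Q)$ we may take
\[
L_{0}=H_{0}+\Phi(P)-2G,\qquad L_{1}=H_{0}+\Phi(P)-G,
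\]
since $-2<-\sqrt{2}<-1$. Then $Y$ is a $\PP^{1}$-bundle over $X\times E\times E$, and $N=1$.
\end{example}

\section{Density of negative curves}

In this section we prove Theorem \ref{main}.

Let $X$, $D$ and $C_{n}$ be as in Theorem \ref{les1}. Every line bundle on $X$ is a difference of two ample ones. So we may write
\[
D=\sum_{i=1}^{k}\alpha_{i}H_{i}
\]
with $H_{i}$ ample and $\alpha_{i}$ real algebraic. Let $\pi:Y\rightarrow X$ and $L$ be given by Theorem \ref{real}. Then $Y$ is a smooth projective variety, and $\pi$ is smooth and surjective with irreducible fibers.

By the first assertion of Theorem \ref{real}, $L$ is the sum of the pseudoeffective class $N\pi^{*}D$, a nef class and an effective class. Hence $L$ is pseudoeffective.

We set
\[
W_{n}:=\pi^{-1}(C_{n}).
\]
Since $\dim X=3$, this is a subvariety of codimension $2$. Since $\pi$ is an open map and $\bigcup C_{n}$ is Zariski dense in $X$, the union $\bigcup W_{n}$ is Zariski dense in $Y$.

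Let $y\in W_{n}$. We have $H_{i}\cdot C_{n}>0$ for all $i$, because $H_{i}$ is ample. We apply the second assertion of Theorem \ref{real} with
\[
\varepsilon:=-N\,(D\cdot C_{n})>0 .
\]
It gives a curve $\Gamma\subset W_{n}$ through $y$ with $L\cdot\Gamma<0$. Theorem \ref{main} is proved.
\QED

\section{A counterpart for families}

In this section we prove Theorem \ref{family}. Let $f:\mathcal{X}\rightarrow T$ and $D$ be as in Theorem \ref{les2}. We call a curve {\bf vertical} if it lies over a point of $T$.

\begin{lemma}\label{dense}
The union of the vertical $D$-negative curves is Zariski dense in $\mathcal{X}$.
\end{lemma}
{\bf Proof of Lemma \ref{dense}.}
Suppose that all of them lie in a proper Zariski closed subset $V\subset\mathcal{X}$. Let $H$ be an $f$-ample line bundle. By generic flatness there is a nonempty Zariski open subset $T^{\prime}\subset T$ over which the fibers of $V$ have dimension at most $1$ and a fixed Hilbert polynomial. Hence $H\cdot C$ is bounded when $C$ runs through the vertical $D$-negative curves over $T^{\prime}$.

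For large $c$ the line bundles $cH\pm h$ and $cH\pm e_{i}$ are $f$-ample. So the integers $h\cdot C$ and $e_{i}\cdot C$ are bounded as well, and $D\cdot C$ takes only finitely many values on these curves. Therefore there is $\delta>0$ such that
\begin{equation}\label{gap}
(D+\delta H)\cdot C\leq 0
\end{equation}
for every vertical $D$-negative curve $C$ over $T^{\prime}$.

Let $t_{0}\in T^{\prime}$ be a point such that $D$ is nef on $\mathcal{X}_{t_{0}}$. Then $D+\delta H$ is ample on $\mathcal{X}_{t_{0}}$. We can write it as a convex combination of rational linear combinations of $h$, the $e_{i}$ and $H$, each of which is ample on $\mathcal{X}_{t_{0}}$. Ampleness of a line bundle is a Zariski open condition \cite[Theorem 1.2.17]{laz}. Hence $D+\delta H$ is ample on $\mathcal{X}_{t}$ for all $t$ in a Zariski open neighbourhood $T^{\prime\prime}\subset T^{\prime}$ of $t_{0}$.

By (\ref{gap}) there is no vertical $D$-negative curve over $T^{\prime\prime}$. Thus $D$ is nef on every fiber over $T^{\prime\prime}$, contrary to Theorem \ref{les2}.
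\QED

\noindent{\bf Proof of Theorem \ref{family}.}
We write $D=\sum\alpha_{i}H_{i}$ with $f$-ample line bundles $H_{i}$ and real algebraic numbers $\alpha_{i}$. Let $\pi:Y\rightarrow\mathcal{X}$, $L$ and $\Delta$ be given by Theorem \ref{real}, and set $g:=f\circ\pi$. Then $g$ is smooth and projective, and $\Delta$ contains no fiber of $g$.

Suppose that $D$ is nef on $\mathcal{X}_{t}$, as is the case for very general $t$. For a curve $\Gamma\subset Y_{t}$ not contained in $\Delta$, each term on the right of
\[
L\cdot\Gamma=N\,D\cdot\pi_{*}\Gamma+\Theta\cdot\Gamma+\Delta^{\prime}\cdot\Gamma
\]
is nonnegative. This proves the first assertion.

Let $C\subset\mathcal{X}$ be a vertical $D$-negative curve. Then $H_{i}\cdot C>0$ for all $i$. By Theorem \ref{real}, every point of $\pi^{-1}(C)$ lies on an $L$-negative curve which maps onto $C$, and such a curve is vertical. By Lemma \ref{dense} and the openness of $\pi$, the union of the sets $\pi^{-1}(C)$ is Zariski dense in $Y$. This proves the second assertion.

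Finally let $\Delta_{1}\supset\Delta$ be a proper Zariski closed subset of $Y$, and let $T_{1}\subset T$ be a nonempty Zariski open subset. By the second assertion, some vertical $L$-negative curve meets $g^{-1}(T_{1})\setminus\Delta_{1}$. This gives the last statement of the theorem.
\QED

\begin{remark}\label{notnef}
The line bundle $L$ of Theorem \ref{family} is not nef on any fiber of $g$. Indeed, in the notation of Section \ref{proofreal}, some vertex $w_{l}$ satisfies $w_{l1}>\alpha_{1}$. By Proposition \ref{forms}, $L_{l}$ then has negative degree on an elliptic curve in every fiber of $Z\rightarrow\mathcal{X}$. The section of $\rho$ given by the quotient $L_{l}$ lifts this curve to an $L$-negative curve inside $\Delta$. So the divisor $\Delta$ cannot be omitted in our construction.
\end{remark}

Two questions remain. The first is whether a line bundle in characteristic $0$ can be nef on the very general fiber of a family without being nef on the general fiber. The second is the least dimension in which Theorem \ref{main} holds. Our example has large dimension, and we have no example on a threefold.

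\end{document}
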